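\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Possible and impossible locations of fail points]{On possible and impossible locations of the maximal gradient of the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, among smooth convex domains close to a ball in $\R^n$, the maximum and minimum sets of the boundary gradient of the torsion function, of the mean curvature and of the distance to the center can be prescribed exactly and simultaneously. For example, any six disjoint nonempty closed null sets of directions occur. As a consequence, for symmetric convex domains the sharp bound for the distance from a fail point to the contact points of the largest inscribed ball is $1/\sqrt2$ times the diameter. We also prove a global restriction: in a planar convex domain with two perpendicular axes of symmetry, other than a disk, a point farthest from the center is never a fail point. This restriction is false in every dimension $n\ge3$. These results answer four questions of Li and Yao on symmetric domains.
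\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivations}
The torsion function $u=u_\Omega$ of a bounded domain $\Omega\subset\R^n$ solves
\[
-\Delta u=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\]
The boundary points where $|\nabla u|$ attains its maximum are the \emph{fail points}. In the plane, they are the places where a twisted bar with cross-section $\Omega$ first yields. For convex $\Omega$ the definition needs no smoothness. Indeed, by \cite[Theorem 1]{BBN}, $u|_{\overline\Omega}$ is differentiable at each boundary point, its gradient vanishes at corners, and $\sup_\Omega|\nabla u|=\max_{\partial\Omega}|\nabla u|$.

We call $\Omega$ \emph{axially symmetric} if it is invariant under all coordinate reflections. Put
\[
r=\min_{\partial\Omega}|x|,\qquad R=\max_{\partial\Omega}|x|,
\]
and call the boundary points realizing these values \emph{nearest} and \emph{farthest} points. If $\Omega=-\Omega$ is convex, then $B_r$ is a largest inscribed ball and the nearest points are its contact points.

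Saint-Venant expected the fail points of an axially symmetric planar convex domain to be nearest points. Kawohl \cite{Ka} confirmed this when the curvature is monotone in a quadrant, while Sweers \cite{Sw} and Ramaswamy \cite{Ra} showed that it is false in general. Ramaswamy's modified conjecture allowed points of minimal curvature as well. It was refuted by Li and Yao \cite{LY}. On the domain with radial function $1+t\zeta$, they located the fail points up to $O(t)$ at the maximum of a nonlocal expression in $\zeta$, provided that this maximum is unique and nondegenerate in the region considered. In their example, the fail point is about $35^\circ$ from the nearest point and about $4^\circ$ from the point of minimal curvature. Later work treats narrow domains, triangles and annuli \cite{LXYY}, and long cylinders \cite{vdB}. Few restrictions valid for all planar convex domains are known. One is that a point of maximal curvature is not a fail point, except in a disk \cite{Ko}.

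The following questions on axially symmetric planar convex domains were posed in \cite[Questions 6.1--6.4]{LY} (we use the numbering of the arXiv version). To our knowledge they have remained open.
\begin{enumerate}
\item[(Q1)] Can a fail point lie on the long axis? Can it be a farthest point?
\item[(Q2)] Within a quadrant, is a fail point at least as close to the nearest point as to the farthest point?
\item[(Q3)] Within a quadrant, is it at least as close to the point of minimal curvature as to that of maximal curvature?
\item[(Q4)] What is the sharp upper bound for the distance between fail points and contact points, divided by the diameter?
\end{enumerate}

\subsection{Our Results}
For a small function $\rho$ on $\Sn$, let
\[
\Omega_\rho=\{s\sigma:\ \sigma\in\Sn,\ 0\le s<1+\rho(\sigma)\}.
\]
We regard functions on $\partial\Omega_\rho$ as functions of the direction $\sigma$, and write $H$ for the sum of the principal curvatures. Our first theorem replaces the approximate location in \cite{LY} by an exact prescription, with no uniqueness or nondegeneracy condition.

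\begin{theorem}\label{prescribe}
Let $n\ge2$ and let $\Gamma$ be a closed subgroup of $O(n)$, possibly trivial. Let $E_j^\pm\subset\Sn$, $j=0,1,2$, be six pairwise disjoint, nonempty, closed, $\Gamma$-invariant sets, with $E_1^\pm$ and $E_2^\pm$ of measure zero. Then there are $\Gamma$-invariant functions $\rho\in C^\infty(\Sn)$, arbitrarily close to $0$ in $C^\infty$, such that $\Omega_\rho$ is uniformly convex and, on its boundary,
\begin{enumerate}
\item $|x|$ is maximal exactly on $E_0^+$ and minimal exactly on $E_0^-$;
\item $|\nabla u|$ is maximal exactly on $E_1^+$ and minimal exactly on $E_1^-$;
\item $H$ is maximal exactly on $E_2^+$ and minimal exactly on $E_2^-$.
\end{enumerate}
\end{theorem}

For instance, the fail points can form a Cantor set. The theorem also shows that the conjectures of Saint-Venant and Ramaswamy fail by the largest amount that geometry permits.

\begin{theorem}\label{sharp}
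If $\Omega=-\Omega\subset\R^n$ is bounded and convex, each fail point is at distance less than $\diam(\Omega)/\sqrt2$ from some nearest point.

Conversely, for $n\ge2$ and $\varepsilon>0$ there is a smooth, uniformly convex, axially symmetric $\Omega\subset\R^n$ with the following properties. Its only fail points are the two ends of the $x_1$-axis. Their distance from every contact point of the unique largest inscribed ball, and from every point of minimal mean curvature, exceeds $(1/\sqrt2-\varepsilon)\diam(\Omega)$. For $n=2$, the $x_1$-axis is strictly the longer axis.
\end{theorem}

This answers (Q4) and the first half of (Q1). The same domains give negative answers to (Q2) and (Q3), because their fail points are arbitrarily close to farthest points and to points of maximal curvature. Nevertheless, in the plane a fail point and a farthest point cannot coincide.

\begin{theorem}\label{far}
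Let $\Omega\subset\R^2$ be a bounded, axially symmetric convex domain which is not a disk. Then no farthest point of $\Omega$ is a fail point.
\end{theorem}

This settles the second half of (Q1). Neither smoothness nor closeness to a disk is assumed. The statement is false for all $n\ge3$ (Proposition \ref{high}). Along the way we prove a true form of Saint-Venant's intuition, which needs only central symmetry and no convexity: if $r<R\le9r/5$, the stress at any nearest point exceeds the stress at any farthest point (Corollary \ref{round}).

The proof of Theorem \ref{prescribe} starts from the first variation formula of \cite{LY}. It uses the fact that distance, stress and curvature linearize to operators of three different orders. The proof of Theorem \ref{far} rests on a two-point inequality obtained by conformal mapping, followed by three comparison arguments. One of these uses Weinberger's subharmonic function \cite{We}.

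\section{Prescribing the extremal sets near a ball}

Let $X_j=C^{2-j,1/2}(\Sn)$ for $j=0,1,2$, with rotation invariant norms. For small $\rho\in X_0$ define functions on $\Sn$ by
\[
\mathcal N_0(\rho)=\rho,\qquad \mathcal N_1(\rho)=n|\nabla u_{\Omega_\rho}|-1,\qquad \mathcal N_2(\rho)=H-(n-1).
\]
Let $\Lambda$ be the Dirichlet-to-Neumann operator of the unit ball, and $\Delta_S$ the Laplacian of $\Sn$.

\begin{lemma}\label{lin}
Each $\mathcal N_j$ is a smooth, $O(n)$-equivariant map from a neighborhood of $0$ in $X_0$ to $X_j$, and $\mathcal N_j(0)=0$. The derivatives at $0$ are
\[
L_0=I,\qquad L_1=I-\Lambda,\qquad L_2=-\Delta_S-(n-1).
\]
\end{lemma}

\begin{proof}
For $j=2$ this follows from the formula for the mean curvature of a radial graph. For $j=1$, pull the torsion problem back to $B_1$ by $x\mapsto x+\chi(|x|)\rho(x/|x|)x/|x|$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ near $1$. The coefficients of the new operator depend smoothly on $\rho$, with values in $C^{0,1/2}(\overline B_1)$. By Schauder theory the solution depends smoothly on $\rho$ in $C^{2,1/2}(\overline B_1)$. Its gradient does not vanish on the boundary, so $\mathcal N_1$ is smooth. The formula for $L_1$ is \cite[Lemma 2.1]{LY}, which states that $n^2|\nabla u|^2=1+2t(\zeta-\Lambda\zeta)+O(t^2)$ on $\partial\Omega_{t\zeta}$. Equivariance is clear.
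\end{proof}

Put $E_j=E_j^+\cup E_j^-$. All auxiliary sets and functions below are chosen $\Gamma$-invariant, which is possible by averaging over $\Gamma$. Fix open neighborhoods $U_j$ of $E_j$ with disjoint closures. For $j=1,2$ fix $\chi_j\in C_c^\infty(U_j)$ equal to $1$ near $E_j$, and set
\[
Q_1=-\chi_1(I+\Lambda)^{-1},\qquad Q_2=\chi_2(I-\Delta_S)^{-1}.
\]
We use standard properties of pseudodifferential operators \cite[Chapters 7 and 13]{Ta}. The operator $\Lambda$ is elliptic of order $1$. Thus $Q_j$ has order $-j$ and maps $X_j$ to $X_0$, and commuting with $\chi_j$ gives
\[
L_jQ_j=\chi_j+K_j,\qquad K_j\text{ of order }-1 .
\]
Operators of order $-1$ are compact on each $C^{k,1/2}(\Sn)$. They also map $L^n(\Sn)$ boundedly into $W^{1,n}(\Sn)\subset C(\Sn)$. This applies to $Q_j$, $K_j$ and $L_1Q_2$.

For $j=1,2$, let $\eta_j$ be smooth, with $0\le\eta_j\le1$, $\eta_j=1$ on an open set $V_j\supset E_j$, and $\chi_j=1$ on $\supp\eta_j$. Since $E_j$ is a closed null set, the number $\delta_j=|\supp\eta_j|^{1/n}$ can be made as small as we wish.

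\begin{lemma}\label{local}
Let $j\in\{1,2\}$. If $\delta_j$ is small, then $I+\eta_jK_j$ is invertible on $L^n$ and on every $C^{k,1/2}$. For smooth $h$, the function $f=(I+\eta_jK_j)^{-1}(\eta_jh)$ is smooth, and
\begin{equation}\label{loc}
\|f\|_{L^n}\le2\delta_j\|h\|_\infty,\qquad L_jQ_jf=\eta_jh+(1-\eta_j)K_jf .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\eta_jK_jf\|_{L^n}\le\delta_j\|K_jf\|_\infty\le C\delta_j\|f\|_{L^n}$, with $C$ independent of $\eta_j$. If $C\delta_j\le1/2$, this gives invertibility on $L^n$ and the estimate. On $C^{k,1/2}$ the operator is then an injective compact perturbation of the identity, hence invertible. Finally, $f=\eta_j(h-K_jf)$ implies $\chi_jf=f$. So $L_jQ_jf=f+K_jf$, which is the stated identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prescribe}]
Choose smooth $\phi_j^\pm\ge0$ with zero set $E_j^\pm$, and put $T_j=(\phi_j^--\phi_j^+)/(\phi_j^-+\phi_j^+)$. Then $|T_j|\le1$, and $T_j=\pm1$ exactly on $E_j^\pm$. Put $V_0=U_0$ and $c_0=1$.

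\emph{Step 1: the linear problem.} We find $\eta_1,\eta_2$, constants $c_1,c_2>0$ and a smooth $\zeta$ such that, for $j=0,1,2$,
\begin{equation}\tag{$P_j$}
L_j\zeta=c_jT_j\ \text{ on }V_j,\qquad |L_j\zeta|<c_j\ \text{ on the compact set }\Sn\setminus V_j .
\end{equation}
The function $\zeta_0=T_0$ satisfies $(P_0)$. For $j=1$ and then for $j=2$, put $c_j=\|L_j\zeta_{j-1}\|_\infty+1$ and only then choose $\eta_j$. Let $f_j$ be given by Lemma \ref{local} with $h=c_jT_j-L_j\zeta_{j-1}$, and set $\zeta_j=\zeta_{j-1}+Q_jf_j$. By \eqref{loc},
\[
L_j\zeta_j=\eta_j\,c_jT_j+(1-\eta_j)(L_j\zeta_{j-1}+K_jf_j).
\]
For small $\delta_j$ we have $\|K_jf_j\|_\infty<1$, so $\zeta_j$ satisfies $(P_j)$. It still satisfies $(P_0)$, because $Q_jf_j$ is uniformly small and vanishes on $V_0$.

The second correction disturbs the equality in $(P_1)$. To restore it, put
\[
\zeta=\zeta_2+Q_1f_3,\qquad f_3=-(I+\eta_1K_1)^{-1}(\eta_1L_1Q_2f_2).
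\]
By \eqref{loc}, $L_1\zeta=L_1\zeta_1$ on $V_1$. Now keep $\eta_1$, $\zeta_1$, $c_2$ fixed and let $\delta_2\to0$. Then $f_2\to0$ in $L^n$, so $L_1Q_2f_2\to0$ uniformly. The operator $\eta_1L_1\chi_2$ has a smooth kernel, since $\eta_1$ and $\chi_2$ have disjoint supports. Hence $f_3\to0$ in $X_1$ and $Q_1f_3\to0$ in $X_0$. It follows that $\zeta$ satisfies $(P_0)$ and $(P_1)$ for small $\delta_2$. It also satisfies $(P_2)$. Indeed $L_2$ is a local operator, so $L_2\zeta=L_2\zeta_2$ outside $U_1$, while on $U_1$
\[
|L_2\zeta|=|L_2\zeta_1+L_2Q_1f_3|\le c_2-1+o(1).
\]
We fix such an $\eta_2$.

\emph{Step 2: the nonlinear problem.} The map $N_j(t,\xi)=\int_0^1D\mathcal N_j(st\xi)\xi\,ds$ is smooth near $(0,\zeta)$. It equals $t^{-1}\mathcal N_j(t\xi)$ for $t\ne0$, and $L_j\xi$ for $t=0$. For $v=(v_1,v_2)\in X_1\times X_2$, consider the system
\begin{equation}\label{sys}
(1-\eta_j)v_j+\eta_j\big[N_j(t,\zeta+Q_1v_1+Q_2v_2)-L_j\zeta\big]=0,\qquad j=1,2 .
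\end{equation}
It holds at $(t,v)=(0,0)$. Since $\eta_2L_2Q_1=0$, the derivative in $v$ at that point is
\[
\begin{pmatrix}I+\eta_1K_1&\eta_1L_1Q_2\\0&I+\eta_2K_2\end{pmatrix},
\]
which is invertible on $X_1\times X_2$. The implicit function theorem gives a unique small solution $v(t)$, with $v(0)=0$. By uniqueness it is $\Gamma$-invariant.

To see that $v$ is smooth, we use the parameter trick of Angenent \cite{An}. In \eqref{sys}, replace the smooth functions $\zeta,\chi_j,\eta_j$ by their compositions with $g\in SO(n)$. The new system depends smoothly on $(g,t,v)$, so its small solution depends smoothly on $(g,t)$ near $(I,0)$. By equivariance and uniqueness, this solution is $v(t)\circ g$. Hence $v(t)(\sigma)$ is smooth in $(t,\sigma)$.

Put $\rho_t=t(\zeta+Q_1v_1(t)+Q_2v_2(t))$. Then $\rho_t\to0$ in $C^\infty$, so $\Omega_{\rho_t}$ is uniformly convex for small $t>0$. On $V_j$ we have exactly $\mathcal N_j(\rho_t)=tc_jT_j$. For $j=1,2$ this follows from \eqref{sys}, and for $j=0$ from the supports of $\chi_1,\chi_2$. On $\Sn\setminus V_j$ we have $|\mathcal N_j(\rho_t)|<tc_j$ for small $t>0$, because $t^{-1}\mathcal N_j(\rho_t)\to L_j\zeta$ uniformly. Thus $\mathcal N_j(\rho_t)$ takes its extreme values $\pm tc_j$ exactly on $E_j^\pm$.
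\end{proof}

\section{Counterexamples and the sharp distance bound}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound is trivial for a ball. Otherwise $r<R$. If $p\in\partial\Omega$ and $\pm q$ are nearest points, then
\[
\min_\pm|p\pm q|^2\le R^2+r^2<2R^2=\tfrac12\diam(\Omega)^2 .
\]

For the converse, let $\Gamma$ be generated by the coordinate reflections, and let $[\theta]$ be the $\Gamma$-orbit of $(\cos\theta,\sin\theta,0,\dots,0)$. For $0<\tau<\pi/8$, apply Theorem \ref{prescribe} with
\[
E_1^+=[0],\quad E_0^+=[\tau],\quad E_2^+=[2\tau],\quad E_1^-=[\tfrac\pi4],\quad E_2^-=[\tfrac\pi2-\tau],\quad E_0^-=[\tfrac\pi2],
\]
and with $\|\rho\|_\infty<\tau$. The fail points are the ends of the $x_1$-axis. The only nearest points are the ends of the $x_2$-axis, which is therefore strictly shorter. By strict convexity, $B_r$ is the only largest inscribed ball. As $\tau\to0$, the diameter tends to $2$ and all the distances in the statement tend to $\sqrt2$.
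\end{proof}

\begin{remark}
For $n=2$, each of the six extremal points above is unique in the closed first quadrant. The fail point is at distance $O(\tau)$ from the farthest point and from the point of maximal curvature. It is at distance $\sqrt2+O(\tau)$ from the nearest point and from the point of minimal curvature. So the inequalities proposed in {\rm(Q2)} and {\rm(Q3)} are false, even up to a constant factor.
\end{remark}

Van den Berg \cite{vdB} discovered that the fail points of a long circular cylinder in $\R^n$, $n\ge3$, are the centers of its flat ends. The next proposition follows from his observation by rounding the ends. The key inequality is \cite[Proposition 2]{vdB}, and we include a short proof of it.

\begin{proposition}\label{high}
For every $n\ge3$ there is a bounded, axially symmetric convex domain in $\R^n$, not a ball, all of whose fail points are farthest points.
\end{proposition}

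\begin{proof}
Let $d=n-1\ge2$, and let $u_R$ be the torsion function of
\[
D_R=\{(t,y)\in\R\times\R^d:\ |y|<1,\ (t-R)^2+|y|^2<R^2\},
\]
which is centered at $(R,0)$. Its two spherical caps consist of farthest points. Since $u_R\le(1-|y|^2)/(2d)$, we have $|\nabla u_R|\le1/d$ on the rest of the boundary. So it suffices to show that $\partial_tu_R(0,0)>1/d$ for large $R$.

As $R\to\infty$, $u_R$ increases to the bounded torsion function $U$ of the half-cylinder $\{t>0,|y|<1\}$. The boundaries converge smoothly near the origin, so boundary Schauder estimates give $\partial_tu_R(0,0)\to\partial_tU(0,0)$. Let $\Phi(k)$ be the mean of $\cosh(k\omega_1)$ over $\omega\in\mathbb S^{d-1}$, so that $\Phi(k)>1+k^2/(2d)$ for $k>0$. The sine transform in $t$ gives
\[
U(t,y)=\frac2\pi\int_0^\infty\Big(1-\frac{\Phi(k|y|)}{\Phi(k)}\Big)\frac{\sin kt}{k^3}\,dk .
\]
Therefore
\[
\partial_tU(0,0)=\frac2\pi\int_0^\infty\Big(1-\frac1{\Phi(k)}\Big)\frac{dk}{k^2}>\frac2\pi\int_0^\infty\frac{dk}{2d+k^2}=\frac1{\sqrt{2d}}\ge\frac1d .\qedhere
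\]
\end{proof}

\section{Gradient of the torsion function at nearest and farthest points}

In this section $\Omega=-\Omega$ is a bounded planar domain containing $0$ and is not a disk. We assume that it is either convex or bounded by a $C^{1,\alpha}$ Jordan curve. Let $p$ be a farthest point and $q$ a nearest point. Define
\[
A(\lambda)=\frac{R^2-r^2}{2R(R-\lambda)}-\log\frac Rr\quad(\lambda<R),\qquad
B(\lambda)=\frac{R^2-r^2}{2r(\lambda-r)}+\log\frac Rr\quad(\lambda>r).
\]
The function $A$ is increasing, and $B$ is positive and decreasing.

\begin{lemma}\label{two}
If $2|\nabla u(q)|\le\lambda\le2|\nabla u(p)|$, then $r<\lambda<R$ and $A(\lambda)B(\lambda)\le\pi^2/4$.
\end{lemma}

\begin{proof}
Put $\lambda_p=2|\nabla u(p)|$ and $\lambda_q=2|\nabla u(q)|$. Suppose first that the boundary is $C^{1,\alpha}$. We prove, with no hypothesis on $\lambda_p$ and $\lambda_q$, that
\begin{equation}\label{AB}
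\lambda_p<R,\qquad\lambda_q>r,\qquad A(\lambda_p)B(\lambda_q)\le\pi^2/4 .
\end{equation}
By monotonicity this implies the lemma in the smooth case.

Let $w$ be even and harmonic in the unit disk and $C^1$ up to the boundary, with $w\ge0$ and $w(e^{i\theta_0})=0$. In the Poisson formula we pair $\theta$ with $\theta+\pi$. By monotone convergence we get
\begin{equation}\label{poisson}
-\partial_\nu w(e^{i\theta_0})=I_{\theta_0}[w]:=\frac1\pi\int_0^\pi\frac{w(e^{i\theta})}{\sin^2(\theta-\theta_0)}\,d\theta .
\end{equation}
Let $f$ map the unit disk conformally onto $\Omega$, with $f(0)=0$ and $f(1)=p$. Then $f$ is odd. By Kellogg's theorem it is $C^1$ up to the boundary, with $f'\ne0$ there \cite[Theorem 3.5]{Po}. Write $q=f(e^{i\theta_0})$ and $\varrho(\theta)=|f(e^{i\theta})|\in[r,R]$. At $p$ and at $q$ the outer normal is radial. We apply \eqref{poisson} at $z=1$ to the harmonic functions $\log(R|z|/|f|)$ and $R^2-|f|^2-4u\circ f$. We apply it at $z=e^{i\theta_0}$ to $\log(|f|/(r|z|))$ and $|f|^2-r^2+4u\circ f$. This yields
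\begin{align*}
I_0[\log(R/\varrho)]&=\frac{|f'(1)|}R-1,& I_0[R^2-\varrho^2]&=2(R-\lambda_p)|f'(1)|,\\
I_{\theta_0}[\log(\varrho/r)]&=1-\frac{|f'(e^{i\theta_0})|}r,& I_{\theta_0}[\varrho^2-r^2]&=2(\lambda_q-r)|f'(e^{i\theta_0})| .
\end{align*}
(The identities on the left are the classical Julia--Carath\'eodory formulas for an angular derivative.) As $\varrho$ is not constant, $\lambda_p<R$ and $\lambda_q>r$. Eliminating $f'$, we obtain
\begin{equation}\label{ones}
I_0[a(\varrho)]=I_{\theta_0}[b(\varrho)]=1,
\end{equation}
where
\[
a(s)=\frac{R^2-s^2}{2R(R-\lambda_p)}-\log\frac Rs,\qquad b(s)=\frac{s^2-r^2}{2r(\lambda_q-r)}+\log\frac sr .
\]
The function $b$ is increasing, and
\[
\frac{a'(s)}{b'(s)}=\frac{1-s^2/(R(R-\lambda_p))}{1+s^2/(r(\lambda_q-r))}
\]
is decreasing. So $a$ is a concave function of $b$. Moreover $a(r)=A(\lambda_p)$, $b(R)=B(\lambda_q)$ and $a(R)=b(r)=0$. With $\phi=b(\varrho)/B(\lambda_q)\in[0,1]$, it follows that $a(\varrho)\ge A(\lambda_p)(1-\phi)$. We may assume $A(\lambda_p)>0$, and then \eqref{ones} gives
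\[
A(\lambda_p)B(\lambda_q)\,I_0[1-\phi]\,I_{\theta_0}[\phi]\le1 .
\]
Let $\bar\phi\in(0,1)$ be the mean of $\phi$. Among $\pi$-periodic functions with values in $[0,1]$ and this mean, $I_{\theta_0}$ is smallest when the function is $1$ where the weight is smallest. That is the interval of length $\pi\bar\phi$ centered at $\theta_0+\pi/2$. The same applies to $1-\phi$. Hence
\[
I_{\theta_0}[\phi]\ge\frac2\pi\tan\frac{\pi\bar\phi}2,\qquad I_0[1-\phi]\ge\frac2\pi\cot\frac{\pi\bar\phi}2,
\]
and \eqref{AB} follows.

Now let $\Omega$ be convex. Hopf's lemma for $u-u_{B_r}$ in $B_r$ gives $\lambda>r$. The domain $\Omega_\varepsilon=\Omega+B_\varepsilon$ is $C^{1,1}$, has radii $r+\varepsilon$ and $R+\varepsilon$, and satisfies
\[
\Omega+\varepsilon p/R\subset\Omega_\varepsilon\subset(1+\varepsilon/r)\Omega .
\]
By comparison, its stress is at least $\lambda/2$ at the farthest point $(1+\varepsilon/R)p$, and at most $(1+\varepsilon/r)\lambda/2$ at the nearest point $(1+\varepsilon/r)q$. Let $A_\varepsilon,B_\varepsilon$ be the functions associated with $\Omega_\varepsilon$. Then \eqref{AB} gives $\lambda<R+\varepsilon$ and $A_\varepsilon(\lambda)B_\varepsilon((1+\varepsilon/r)\lambda)\le\pi^2/4$. Let $\varepsilon\to0$. Since $A_\varepsilon(R)\to\infty$, we get $\lambda<R$, and the inequality passes to the limit.
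\end{proof}

\begin{lemma}\label{num}
Let $0<r<\lambda<R$. Then $A(\lambda)B(\lambda)>\pi^2/4$ in each of the following cases:
\begin{enumerate}
\item $R\le9r/5$;
\item $\lambda=2$, $r\ge1.346$ and $R^2\le r^2+6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
k=\frac Rr,\quad\kappa=\frac{\lambda-r}{R-\lambda},\quad\ell=\log k,\quad\mu=\frac{k+1}{2k},\quad\gamma=\frac{k+1}2,\quad m=\mu-\ell .
\]
Then $A=m+\mu\kappa$ and $B=\gamma+\ell+\gamma/\kappa$. As $k$ grows, $m$ decreases and $\gamma+\ell$ increases.

(1) For $k\le1.6$ we have $m>0.34$ and $\gamma+\ell\ge1$. For $1.6\le k\le1.8$ we have $m>0.189$ and $\gamma+\ell>1.77$. In both ranges $m(\gamma+\ell)>0.33>(\pi/2-1)^2$. Since $\mu\gamma\ge1$, the Cauchy--Schwarz inequality gives
\[
\sqrt{AB}\ge\sqrt{m(\gamma+\ell)}+\sqrt{\mu\gamma}>\pi/2 .
\]

(2) Here $k^2\le1+6/r^2<2.08^2$. By (1), we may assume that $\delta:=2-k\in[-0.08,0.2]$. The functions $\mu$, $m$, $\mu\gamma$ are convex in $k$, and their tangents at $k=2$ give
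\[
\mu\ge0.75+0.125\delta,\qquad m\ge0.056+0.625\delta>0,\qquad\mu\gamma\ge1.125-0.1875\delta .
\]
We also have
\[
\gamma+\ell\ge2.187-\delta,\qquad\frac2r\ge\sqrt{\tfrac23(k^2-1)}\ge1.412-0.95\delta ,
\]
where, by concavity, the linear bounds need only be checked at $k=1.8$ and $k=2.08$. Consequently
\[
\kappa=\frac{2/r-1}{k-2/r}\ge\frac{0.412-0.95\delta}{0.588-0.05\delta}\ge\kappa_0:=0.69-1.6\delta .
\]
The last inequality reads $0.00628+0.0253\delta-0.08\delta^2\ge0$, which again holds at both endpoints. From $1/\kappa\ge10/3-25\kappa/9$ we get
\[
AB\ge(m+\mu\kappa)(\gamma+\ell)+\mu\gamma+m\gamma\Big(\frac{10}3-\frac{25}9\kappa\Big).
\]
The right side is increasing in $\kappa$, since $m<0.19$ and $\mu>0.74$. We replace $\kappa$ by $\kappa_0$ and then insert the bounds above:
\begin{align*}
AB\ge{}&(0.5735-0.48875\delta-0.2\delta^2)(2.187-\delta)+1.125-0.1875\delta\\
&+(0.056+0.625\delta)(1.5-0.5\delta)\big(\tfrac{17}{12}+\tfrac{40}9\delta\big).
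\end{align*}
The coefficients of $1,\delta,\delta^2,\delta^3$ in this cubic are $2.4982\ldots$, $-0.1681\ldots$, $3.6508\ldots$, $-1.1888\ldots$. Hence
\[
AB\ge2.498-0.17|\delta|+3.4\delta^2>2.49>\pi^2/4 .\qedhere
\]
\end{proof}

Lemma \ref{two} and Lemma \ref{num}(1) immediately give the following.

\begin{corollary}\label{round}
Under the assumptions of this section, if $R\le9r/5$, then $|\nabla u(p)|<|\nabla u(q)|$ for every farthest point $p$ and every nearest point $q$.
\end{corollary}

\section{Farthest points of axially symmetric planar convex domains}

Throughout this section, torsion functions are extended by zero to the whole plane. A farthest point need not lie on an axis. To deal with this we use an angular maximal function, which is in the spirit of circular symmetrization. If $w$ is continuous and even in both variables, put
\[
w^*(se^{i\varphi})=\max_{\varphi\le\psi\le\pi/2}w(se^{i\psi}),\qquad s\ge0,\quad0\le\varphi\le\pi/2,
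\]
and extend $w^*$ evenly in both variables. Then $w^*$ is continuous, $w^*\ge w$, and $w^*(s,0)=\max_{|z|=s}w$. Write $F(d)=d-d^2/4$.

\begin{lemma}\label{star}
Let $w$ be the torsion function of a bounded, axially symmetric planar convex domain.
\begin{enumerate}
\item The function $w^*+|z|^2/4$ is subharmonic in the plane.
\item If $|\nabla w|\le1$ and $w^*(z_0)=0$, then $w^*(z)\le F(|z-z_0|)$ whenever $|z-z_0|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for each point $z$ there is an orthogonal map $O$ such that $w^*\ge w\circ O$ near $z$, with equality at $z$. By symmetry we may take $z=se^{i\varphi_0}$ in the closed first quadrant. If $w^*(z)=w(z)$, take $O=I$. Otherwise $s>0$, and the maximum is attained at some $\psi_0$ with $\varphi_0<\psi_0\le\pi/2$. For $|\varphi|<\pi/2$, symmetry shows that $w^*$ at angle $\varphi$ is the maximum of $w$ over the angles in $[|\varphi|,\pi-|\varphi|]$. For $\varphi$ near $\varphi_0$, this interval contains $\varphi+\psi_0-\varphi_0$. So the rotation by $\psi_0-\varphi_0$ proves the claim.

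The function $w+|z|^2/4$ is subharmonic in the plane. By the claim, $w^*+|z|^2/4$ inherits the local sub-mean value property, which proves (1).

For (2), the function $|\nabla w|^2+w$ is subharmonic in the domain \cite{We}, because $2|D^2w|^2\ge(\Delta w)^2=1$. Hence $|\nabla w|^2\le1-w$, and $G=2-2\sqrt{1-w}$ is $1$-Lipschitz in the plane. By the claim, for every $z$ the continuous function $G^*=2-2\sqrt{1-w^*}$ satisfies $G^*(z')\ge G^*(z)-|z'-z|$ for $z'$ near $z$. So $G^*$ is $1$-Lipschitz as well. Now (2) follows, since $w^*=F(G^*)$ and $F$ increases on $[0,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{far}]
Suppose that a farthest point $p$ is a fail point. After a dilation,
\[
|\nabla u(p)|=\sup_\Omega|\nabla u|=1 .
\]
In particular $p$ is not a corner, and $u(p-tp/R)=t+o(t)$ as $t\downarrow0$. After reflecting and possibly exchanging the axes, $p=R(\cos\beta,\sin\beta)$ with $0\le\beta\le\pi/4$. Let $q$ be a nearest point in the closed first quadrant. Lemma \ref{two} with $\lambda=2$ and Corollary \ref{round} give
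\begin{equation}\label{first}
r<2<R,\qquad r<5R/9 .
\end{equation}

\emph{Step 1: comparison with a half-strip.} We show that
\begin{equation}\label{second}
r>1.346,\qquad R^2>r^2+6,\qquad R>2.79 .
\end{equation}
By convexity, $\Omega\subset\Sigma:=B_R\cap\{|z\cdot q|<r^2\}$. In this step only, use coordinates in which $\Sigma=B_R\cap\{|y|<r\}$. The bounded torsion function of the half-strip $\{x<R,\ |y|<r\}$ is
\[
V=\frac{r^2-y^2}2-\frac{16r^2}{\pi^3}\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^3}\,e^{-(2j+1)\pi(R-x)/(2r)}\cos\frac{(2j+1)\pi y}{2r}.
\]
The function $u_\Sigma^*$ vanishes outside $\Sigma$, so $u_\Sigma^*\le V$ in $\Sigma$ by Lemma \ref{star}(1). Therefore
\[
u(p-tp/R)\le u_\Sigma(p-tp/R)\le u_\Sigma^*(R-t,0)\le V(R-t,0).
\]
Divide by $t$ and let $t\downarrow0$. We obtain $1\le8\mathcal Cr/\pi^2$, where $\mathcal C=0.915965\ldots$ is Catalan's constant. Thus $r\ge1.3468\ldots$. Lemma \ref{two} and Lemma \ref{num}(2) now give $R^2>r^2+6$, and hence $R>2.79$.

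\emph{Step 2: comparison in a half-disk.} We show that $\Omega$ contains a point $\omega=(\omega_1,\omega_2)$ with
\begin{equation}\label{omega}
\omega_1\ge0,\qquad\omega_2\ge1.09,\qquad|\omega|^2\ge(R-0.71)^2+1.09^2 .
\end{equation}
Let $s=1.3$ and $z(\psi)=(R-s\cos\psi,\,s\sin\psi)$ for $|\psi|\le\pi/2$. Note that $s\cos1<0.71$ and $s\sin1>1.09$. If $u^*(z(\psi))>0$ for some $\psi\in[1,\pi/2]$, then the definition of $u^*$ provides a point $\omega$ as required.

Otherwise $u^*(z(\psi))=0$ for $1\le|\psi|\le\pi/2$. Lemma \ref{star}(2) then gives
\[
u^*(z(\psi))\le F\Big(2s\sin\frac{1-|\psi|}2\Big),\qquad|\psi|\le1 .
\]
Consider the half-disk $\{x<R\}\cap B_s((R,0))$. The function $W=u^*+(R-x)^2/2$ is subharmonic there and vanishes on the diameter. Also $W(R-t,0)\ge u(p-tp/R)=t+o(t)$. So the harmonic function with the same boundary values has inward normal derivative at least $1$ at $(R,0)$. Computing this derivative by odd reflection, we find
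\begin{align*}
1&\le\frac2{\pi s}\int_{-\pi/2}^{\pi/2}W(z(\psi))\cos\psi\,d\psi
\le\frac{4s}{3\pi}+\frac4{\pi s}\int_0^1F\Big(2s\sin\frac{1-\psi}2\Big)\cos\psi\,d\psi\\
&=\frac{4s}{3\pi}+\frac{16}{3\pi}\Big(\cos\frac12-\cos1\Big)-\frac s\pi(\sin1-\cos1)\\
&<0.55174+0.57259-0.12462<1 .
\end{align*}
This contradiction proves \eqref{omega}.

\emph{Step 3: bounds for the support function.} For $0\le\alpha\le\pi/2$, let
\[
h(\alpha)=\max_{(x,y)\in\overline\Omega}(x\sin\alpha+y\cos\alpha).
\]
Clearly $h(\alpha)\ge r$ and $h(\alpha)\ge R\sin(\alpha+\beta)$. We claim that
\begin{align}
h(\alpha)^2&>6\sin^2\alpha+r^2\cos^2\alpha&&\text{for }\pi/4\le\alpha\le\pi/2,\label{steep}\\
h(\alpha)&\ge2.08\sin\alpha+1.09\cos\alpha&&\text{for }0\le\alpha\le\pi/4.\label{flat}
\end{align}
Write $q=r(\sin\alpha_0,\cos\alpha_0)$. Then $R\sin(\alpha_0+\beta)\le h(\alpha_0)=r$. Since $\alpha_0+\beta\le3\pi/4$ and $r/R<5/9<\sin(3\pi/4)$, this forces
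\begin{equation}\label{beta}
\alpha_0+\beta\le\beta_0:=\arcsin(r/R).
\end{equation}
By concavity of the sine on $[0,\pi]$,
\[
h(\alpha)\ge\min\{R\sin\alpha,\ R\sin(\alpha+\beta_0)\}=\min\big\{R\sin\alpha,\ \sqrt{R^2-r^2}\,\sin\alpha+r\cos\alpha\big\}.
\]
Together with $R^2>r^2+6$, this gives \eqref{steep} when $\sin\alpha\ge\cos\alpha$.

Next, $\omega_2\cos\alpha_0\le h(\alpha_0)=r$. By \eqref{first}, \eqref{second} and \eqref{beta},
\[
\omega_2\le R\tan\beta_0<5R/\sqrt{56}<0.67R<R-0.71 .
\]
So \eqref{omega} gives $\omega_1\ge1.09$. Thus both coordinates of $\omega$ are at least $1.09$, and
\[
(\omega_1+\omega_2-1.09)^2+1.09^2\ge|\omega|^2\ge2.08^2+1.09^2 .
\]
Hence $\omega_1+\omega_2\ge2.08+1.09$. Now \eqref{flat} follows from
\[
h(\alpha)\ge(\omega_1+\omega_2)\sin\alpha+\omega_2(\cos\alpha-\sin\alpha).
\]

\emph{Step 4: comparison with an ellipse.} The point $(R\cos\beta,0)$ lies in $\overline\Omega$, and $R\cos\beta\ge\sqrt{R^2-r^2}>\sqrt6$. So the ellipse $\mathcal E=\{x^2/6+y^2/b^2<1\}$ is contained in $\Omega$ for small $b>0$. Take the largest such $b$. Since $r<\sqrt6$, we have $b\le r$. The ellipse touches $\partial\Omega$ at a point of the closed first quadrant. Let $(\sin\alpha,\cos\alpha)$ be its outer normal there, and write $h=h(\alpha)$. The tangent line at this point supports $\Omega$, so
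\begin{equation}\label{touch}
h^2=6\sin^2\alpha+b^2\cos^2\alpha,\qquad1.346<h\le\sqrt6 .
\end{equation}
By \eqref{steep}, $\alpha<\pi/4$.

In $\mathcal E$ we have
\[
u\ge u_{\mathcal E}=\frac{3b^2}{6+b^2}\Big(1-\frac{x^2}6-\frac{y^2}{b^2}\Big).
\]
At the touching point both functions vanish, and $|\nabla u_{\mathcal E}|=6b^2/((6+b^2)h)$. Since $u$ is $1$-Lipschitz, this number is at most $1$. That is, $b^2\le6h/(6-h)$. Substituting in \eqref{touch}, we obtain
\begin{equation}\label{tilt}
12(3-h)\sin^2\alpha\ge h(6h-h^2-6).
\end{equation}
With $\xi=h-1.346>0$,
\[
3h(6h-h^2-6)-16(3-h)(h-1.15)^2=\xi\,(13\xi^2-14.306\,\xi+4.391324)+0.050537768 .
\]
This is positive, because the quadratic in parentheses has negative discriminant. So \eqref{tilt} implies
\[
\sin\alpha>\tfrac23(h-1.15)>0.13 .
\]
In particular $h<1.15+1.5\sin\alpha$. Combined with \eqref{flat}, this gives
\[
0.58\sin\alpha+1.09\cos\alpha<1.15,\qquad\text{where }\arcsin0.13<\alpha<\pi/4 .
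\]
But the left side is concave in $\alpha$ on this interval, and its values at the two endpoints are $1.156\ldots$ and $1.180\ldots$. This contradiction completes the proof.
\end{proof}

\section{Further questions}

Section 4 and Step 1 above use only central symmetry. The later steps use both axes, as well as the maximality of $|\nabla u(p)|$. We do not know whether these are needed.

\begin{question}
Let $\Omega=-\Omega$ be a bounded planar convex domain which is not a disk. Does the conclusion of Corollary \ref{round} hold with no bound on $R/r$?
\end{question}

Li and Yao also asked (Q4) without any symmetry. Theorem \ref{sharp} shows that the constant is then at least $1/\sqrt2$, but we have not determined it.

\begin{question}
Is there a planar convex domain whose fail points are at distance more than $\diam(\Omega)/\sqrt2$ from the contact points of its largest inscribed circle?
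\end{question}

\end{document}
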